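\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the constant in the regret of online classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

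\begin{abstract}
The minimax regret of online classification over $T$ rounds, against a class of Littlestone dimension $d\le T$, is known to be of order $\sqrt{dT}$. We study the best constant $c_L$ in the bound $c_L\sqrt{dT}$ and prove that
$$1.007<c_L<1.894.$$
The upper bound holds for every $d$ and $T$, has no lower order term, and for finite classes is achieved by a proper learner. It comes from a martingale version of Hoeffding's inequality that is uniform over the class and keeps the optimal exponent. We also identify $c_L$ with a constant of uniform convexity for the supremum norm. For the Rademacher complexity of classes of VC dimension $d$, we show that the best constant lies between $1.08$ and $1.894$. The exact values of the two constants are not determined.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and main results}

Let $\cH$ be a nonempty class of functions from a set $\cX$ to $\{0,1\}$. Online classification is the following game. In round $t$ an adversary shows a point $x_t\in\cX$, the learner announces the probability $\pi_t\in[0,1]$ with which it predicts the label $1$, and the adversary reveals a label $y_t\in\{0,1\}$. The minimax regret is
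\begin{equation}\label{eq:reg}
\Reg_T(\cH)=\inf_{\text{learners}}\ \sup_{(x_t,y_t)_{t\le T}}\Bigl(\sum_{t=1}^T|\pi_t-y_t|-\inf_{h\in\cH}\sum_{t=1}^T|h(x_t)-y_t|\Bigr).
\end{equation}

A sequence is realizable if $y_t=h(x_t)$ for some $h\in\cH$ and all $t$. On such sequences the game is understood exactly. The least number of mistakes that a deterministic learner can guarantee is the Littlestone dimension $L(\cH)$ \cite{Lit88}. The least bound on $\sum_t|\pi_t-y_t|$ that a general learner can guarantee is the randomized Littlestone dimension $M(\cH)$ \cite{FHMM23}, and $L(\cH)/2\le M(\cH)\le L(\cH)$.

For arbitrary sequences, less is known. Let $d=L(\cH)\le T$. Ben-David, P\'al and Shalev-Shwartz \cite{BPS09} proved a lower bound $\sqrt{dT/8}$ and an upper bound of order $\sqrt{dT\log T}$. Alon, Ben-Eliezer, Dagan, Moran, Naor and Yogev \cite{ABDMNY21} removed the logarithm by chaining over fractional covers, and obtained $\Reg_T(\cH)\le C\sqrt{dT}$ with an unspecified constant $C$. This was recovered through majorizing measures in \cite{BDR21}, and recently extended to arbitrary label spaces in \cite{AB26}. These results show that
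\begin{equation}\label{eq:cL}
c_L:=\sup\Bigl\{\frac{\Reg_T(\cH)}{\sqrt{L(\cH)T}}:\ T\ge1,\ 1\le L(\cH)<\infty\Bigr\}
\end{equation}
is finite and leave open how large it is. We are not aware of a numerical upper bound in the literature. In contrast, when the class is measured by its cardinality $N$, the optimal form $\sqrt{(T/2)\log N}$ has long been known \cite{CBFHHSW97}.

The question also belongs to probability theory. The regret equals the expected supremum of a family of martingales indexed by $\cH$, the sequential Rademacher complexity of \cite{RST15}; see Lemma \ref{lem:minimax}. Thus $c_L$ is the constant in the uniform law of large numbers for adaptively chosen points. For points fixed in advance, the VC dimension takes the place of $L(\cH)$. In that case the order $\sqrt{dT}$ follows from Dudley's entropy integral and Haussler's packing bound \cite{Dud78,Hau95}, with a large constant.

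In this paper we determine both constants up to a factor smaller than $1.9$. The results for Littlestone classes and for VC classes are stated in the next two subsections.

\medskip
\noindent{\bf General Notation.} Logarithms are natural, $\Ent$ is the Shannon entropy, and $\eps=(\eps_t)$ is a sequence of independent uniform signs unless we say otherwise. A \emph{tree} is a sequence of points $x_t=x_t(\eps_1,\ldots,\eps_{t-1})\in\cX$. Given a tree, set
$$Z_T=\sup_{h\in\cH}\sum_{t=1}^T\eps_t\Bigl(h(x_t)-\frac12\Bigr).$$
Subtracting $1/2$ does not change $\e Z_T$. We call $\cH$ \emph{finite} if $\cX$ is finite, and then $\conv(\cH)\subset[0,1]^{\cX}$ is its convex hull. Throughout,
\begin{equation}\label{eq:kappa}
\kappa=\arcsin\frac13+\frac{\sqrt2}{9}\,(7+\log18)=1.8939\ldots
\end{equation}

\subsection{Main result: Littlestone classes}

Our first theorem converts a mistake bound on realizable sequences into a regret bound.

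\begin{theorem}\label{thm:upper}
Suppose that $M(\cH)<\infty$, and let $T\ge1$.
\begin{itemize}
\item[$(i)$] We have $\Reg_T(\cH)\le\kappa\sqrt{M(\cH)T}$. In particular, $c_L\le\kappa$.
\item[$(ii)$] For every tree and every $u\ge0$,
\begin{equation}\label{eq:tail}
\p\Bigl(Z_T>\kappa\sqrt{M(\cH)T}+\sqrt{Tu/2}\Bigr)\le e^{-u}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The term $\sqrt{Tu/2}$ is the one in Hoeffding's inequality for a single function, so its coefficient cannot be lowered. Note that $(ii)$ does not follow from $(i)$ by bounded differences, because changing one sign may change all the later points of the tree.
\end{remark}

Next we describe $c_L$ geometrically. For finite $\cH$, consider the bounded functions $\Phi:\conv(\cH)\to[0,\infty)$ such that
\begin{equation}\label{eq:concave}
\Phi\Bigl(\frac{a+b}{2}\Bigr)\ge\frac{\Phi(a)+\Phi(b)}{2}+\frac14\|a-b\|_\infty^2,\qquad a,b\in\conv(\cH),
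\end{equation}
and let $Q(\cH)$ be the infimum of $\sup\Phi$ over them. A learner is \emph{proper} if in each round it chooses a probability distribution on $\cH$ before seeing $x_t$, and predicts with a function drawn from it.

\begin{theorem}\label{thm:convex}
The following statements hold.
\begin{itemize}
\item[$(i)$] For every finite $\cH$ and every $T$, some proper learner has regret at most $\sqrt{Q(\cH)T}$.
\item[$(ii)$] We have $c_L^2=\sup Q(\cH)/L(\cH)$, the supremum being over finite $\cH$ with $L(\cH)\ge1$.
\end{itemize}
\end{theorem}

Hence proper learners have the same optimal constant as arbitrary ones. Moreover, the convex hull of a finite class of Littlestone dimension $d$ carries a function satisfying \eqref{eq:concave} with values in $[0,3.59\,d]$.

There is also a version with no time horizon. Let $M_k(\cH)$ be the least bound on $\sum_t|\pi_t-y_t|$ that can be guaranteed on the sequences where some $h\in\cH$ errs at most $k$ times. It was shown in \cite{FHMM23} that $M_k(\cH)=k+\Theta(\sqrt{kd}+d)$ for $d=L(\cH)$.

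\begin{corollary}\label{cor:k}
If $L(\cH)=d<\infty$, then $M_k(\cH)\le k+2.68\sqrt{kd}+7.18\,d$ for all $k\ge0$.
\end{corollary}

A natural candidate for the extremal class is the product of $d$ copies of the class of singletons, which shows that $c_L\ge1$. The constant is in fact larger.

\begin{theorem}\label{thm:lower}
We have $\displaystyle c_L^2\ge1+\frac1{240}\sum_{j=1}^{16}\frac1j$. In particular, $c_L>1.007$.
\end{theorem}

\subsection{Main result: VC classes}

Now let $x_1,\ldots,x_T$ be deterministic, so that $\e Z_T$ is the usual Rademacher complexity. Let $c_V$ be the least constant such that $\e Z_T\le c_V\sqrt{dT}$ for all $d,T\ge1$, all such points, and all classes of VC dimension at most $d$.

\begin{theorem}\label{thm:vc}
The following statements hold.
\begin{itemize}
\item[$(i)$] If $\cH$ has VC dimension at most $d$ and the points are deterministic, then $\e Z_T\le\kappa\sqrt{dT}$, and \eqref{eq:tail} holds with $d$ in place of $M(\cH)$. In particular, $c_V\le\kappa$.
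\item[$(ii)$] We have
$$c_V\ge\frac1{\sqrt{2\pi}}\Bigl(1+\int_{1/\sqrt2}^1\frac{\sqrt q\,dq}{(1-q^2)^{3/4}}\Bigr)>1.08.$$
\end{itemize}
\end{theorem}

\section{Overview of the paper}

\subsection{Proof sketch for the upper bounds}

Let $h^*$ attain the supremum in $Z_T$, and put $U_t=h^*(x_t)$. We have to bound the correlation between $(\eps_t)$ and $(U_t)$. Suppose that an observer sees the past signs, and is also told each label $U_t$ independently with probability $d/(rT)$. The labels she is told form a realizable sequence, on which she makes at most $d$ mistakes. She therefore predicts all but a fraction $r$ of the $U_t$. For the same reason, the labels she is told have entropy at most $d\log(e/r)$, which limits how well she can predict the signs.

As $r$ decreases, her estimates of $U_t$ and of $\eps_t$ are martingales. The correlation is the sum of the inner products of their increments, and the two facts above control the norms of these increments. The argument uses no cover, no union bound and no symmetrization, and orthogonality replaces the triangle inequality. This keeps the constant small.

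Several of the ingredients have precedents. Encoding a function by the mistakes of a realizable learner is the idea of \cite{BPS09}, and a random, multiscale form of it underlies \cite{ABDMNY21}. Haussler \cite{Hau95} bounded the conditional variance of a label given a random sample of other labels. Chaining with mutual information in place of covering numbers was developed in \cite{AAV18}. Gaussian suprema are related to estimation errors at all noise levels in \cite{PZ26,Zad26}. The passage between martingale inequalities, uniform convexity and regret in Theorem \ref{thm:convex} follows \cite{Pis75,SST11}; our task there is to carry it out with no loss in the constant.

\subsection{Proof sketch for the lower bounds}

By Theorem \ref{thm:convex}, to bound $c_L$ from below it suffices to reveal a random member of $\cH$ gradually, so that its conditional mean has a large quadratic variation in the supremum norm. Each copy of the singletons contributes a variation close to $1$. Adding all conjunctions of points does not increase the Littlestone dimension of a product of such classes. It does allow one sequential search to be replaced by a binary search, which has a larger variation.

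For Theorem \ref{thm:vc}$(ii)$ we use halfspaces. The limiting Gaussian process is a spherical mixed $p$-spin model, and we estimate its maximum from the known formula for the ground state energy.

\subsection{Organization}

Section \ref{sec:prelim} contains the minimax identity and the chaining inequality. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, Theorem \ref{thm:convex} and Corollary \ref{cor:k} in Section \ref{sec:convex}, Theorem \ref{thm:lower} in Section \ref{sec:lower}, and Theorem \ref{thm:vc} in Section \ref{sec:vc}. Section \ref{sec:open} lists some open questions.

\section{Preliminary bounds}\label{sec:prelim}

\subsection{The minimax identity}

The following identity is standard; compare \cite{CBFHHSW97,RST15}. We include the proof because we need it without any numerical factor.

\begin{lemma}\label{lem:minimax}
$\Reg_T(\cH)$ is the supremum of $\e Z_T$ over all trees.
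\end{lemma}

\begin{proof}
Put $s_t=2y_t-1$. Since $|\pi-y_t|=y_t-s_t\pi$ for $\pi\in[0,1]$, the regret equals
$$\sup_{h}\sum_ts_th(x_t)-\sum_ts_t\pi_t.$$
Taking $s_t=\eps_t$ along a tree shows that $\Reg_T(\cH)\ge\e Z_T$.

Conversely, write $e_x(h)=h(x)$. For bounded $f:\cH\to\mathbb R$, set
$$W_0(f)=\sup f,\qquad W_{k+1}(f)=\sup_{x\in\cX}\frac{W_k(f+e_x)+W_k(f-e_x)}2.$$
Then $W_T(0)$ is the supremum of $\e Z_T$ over trees. Each $W_k$ is monotone and commutes with adding constants. In round $t$, with $f=\sum_{j<t}s_je_{x_j}$ and $k=T-t$, the learner may therefore play
$$\pi_t=\frac{W_k(f+e_{x_t})-W_k(f-e_{x_t})}2\in[0,1].$$
For both values of $s_t$ we have $W_k(f+s_te_{x_t})-s_t\pi_t\le W_{k+1}(f)$. Summing over $t$ bounds the regret by $W_T(0)$.
\end{proof}

\subsection{Chaining along conditional expectations}

In the next proposition the signs need not be independent or uniform. Set $r_0=1/18$.

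\begin{proposition}\label{prop:chain}
Let $d>0$ and $u\ge0$, and let $\eps_t\in\{-1,1\}$ and $U_t\in\{0,1\}$, $t\le T$, be random variables. For each $t$, let $(\cG_t^r)_{0<r\le r_0}$ be $\sigma$-fields that increase as $r$ decreases, such that $U_t$ is $\cG_t^r$-measurable for all small $r$. Put
$$b_t^r=\e[\eps_t|\cG_t^r],\qquad p_t^r=\e[U_t|\cG_t^r].$$
Suppose that for all $0<r\le r_0$,
\begin{align}
\sum_t\e\,p_t^r(1-p_t^r)&\le Tr(1-r),\label{eq:var}\\
\sum_t\e\,(b_t^r)^2&\le2u+2d\log(e/r).\label{eq:info}
\end{align}
Then
$$\e\sum_t\eps_t\Bigl(U_t-\frac12\Bigr)\le\kappa\sqrt{dT}+\sqrt{Tu/2}.$$
\end{proposition}

\begin{proof}
Take $r_0>r_1>\cdots>r_K>0$, with $r_K$ so small that $p_t^{r_K}=U_t$ for all $t$. Set
$$A_k=\sum_t\e\Bigl(p_t^{r_k}-\frac12\Bigr)^2,\qquad B_k=\sum_t\e\,(b_t^{r_k})^2.$$
For any sequence write $\Delta C_k=C_k-C_{k-1}$, with $C_{-1}=0$. For fixed $t$, both $b_t^{r_k}$ and $p_t^{r_k}-1/2$ are martingales in $k$. Orthogonality of the increments and the Cauchy--Schwarz inequality give
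$$\e\sum_t\eps_t\Bigl(U_t-\frac12\Bigr)=\sum_t\e\,b_t^{r_K}\Bigl(p_t^{r_K}-\frac12\Bigr)\le\sum_{k=0}^K\sqrt{\Delta A_k\,\Delta B_k}.$$
Write $B_k=B_k'+B_k''$ with $B_k'=\min(B_k,2u)$. Both parts are nondecreasing in $k$. As $A_K=T/4$,
$$\sum_k\sqrt{\Delta A_k\,\Delta B_k'}\le\sqrt{A_KB_K'}\le\sqrt{Tu/2}.$$
It remains to bound $S:=\sum_k\sqrt{\Delta A_k\,\Delta B_k''}$.

Let $g(r)=\sqrt{r(1-2r)/2}$ and $s_k=\sqrt{T/d}\,g(r_k)$, so that $s_k$ decreases in $k$. By the arithmetic--geometric mean inequality and summation by parts,
\begin{align*}
2S&\le\sum_ks_k\Delta B_k''+\sum_k\frac{\Delta A_k}{s_k}\\
&=s_KB_K''+\sum_{k<K}(s_k-s_{k+1})B_k''+\frac T{4s_K}-\sum_{k<K}\Bigl(\frac1{s_{k+1}}-\frac1{s_k}\Bigr)A_k.
\end{align*}
The hypotheses say that $B_k''\le\bar B_k:=2d\log(e/r_k)$ and $A_k\ge\bar A_k:=T(1/2-r_k)^2$. Inserting these bounds and summing by parts again,
$$2S\le\sum_ks_k\Delta\bar B_k+\sum_k\frac{\Delta\bar A_k}{s_k}+\frac{Tr_K(1-r_K)}{s_K}.$$
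Let the mesh of the partition tend to zero, and then let $r_K\downarrow0$. The last term vanishes, and the right-hand side divided by $2\sqrt{dT}$ tends to
\begin{equation}\label{eq:value}
g(r_0)\log\frac e{r_0}+\frac{(1/2-r_0)^2}{2g(r_0)}+\int_0^{r_0}\Bigl(\frac{g(r)}r+\frac{1-2r}{2g(r)}\Bigr)dr.
\end{equation}
Since $g(r_0)=\sqrt2/9$, the first two terms add up to $(\sqrt2/9)(5+\log18)$. The integrand is $\sqrt{2(1-2r)/r}$, and the substitution $2r=\sin^2\alpha$ shows that the integral is $\arcsin(1/3)+2\sqrt2/9$. Hence \eqref{eq:value} equals $\kappa$.
\end{proof}

We will verify \eqref{eq:info} with the help of two elementary facts. For a sign $\eps$ and a $\sigma$-field $\cG$, Pinsker's inequality reads
\begin{equation}\label{eq:pinsker}
\e\bigl(\e[\eps|\cG]\bigr)^2\le2\bigl(\log2-\Ent(\eps|\cG)\bigr).
\end{equation}
By concavity of the logarithm, the binary entropy $\psi(q)=-q\log q-(1-q)\log(1-q)$ satisfies
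\begin{equation}\label{eq:gibbs}
\psi(q)\le q\log(1/r)+\log(1+r),\qquad r>0.
\end{equation}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Fix a tree, a number $d>M(\cH)$, and a learner whose total loss is at most $d$ on every realizable sequence. Both parts of the theorem follow from the next lemma.

\begin{lemma}\label{lem:cond}
If $E\subset\{-1,1\}^T$ has probability $e^{-u}$, then $\e[Z_T|E]\le\kappa\sqrt{dT}+\sqrt{Tu/2}$.
\end{lemma}

\begin{proof}
In this proof $\eps$ is uniform on $E$, so that $\Ent(\eps)=T\log2-u$. The tree has finitely many points. Hence the supremum in $Z_T$ is attained at some $h^*=h^*(\eps)$, and we put $U_t=h^*(x_t)$.

Let $\theta=(\theta_1,\ldots,\theta_T)$ consist of independent uniform variables on $[0,1]$, independent of $\eps$. For $0<r\le r_0$, let
\begin{equation}\label{eq:rho}
\rho=\min\Bigl(1,\frac d{rT}\Bigr).
\end{equation}
Call round $t$ \emph{sampled} if $\theta_t\le\rho$. Set $V_t=U_t$ if $t$ is sampled, and $V_t=*$ otherwise. Define
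$$\cF_t^r=\sigma\bigl(\theta,\,V_1,\eps_1,\ldots,V_{t-1},\eps_{t-1}\bigr),\qquad\cG_t^r=\cF_t^r\vee\sigma(V_t).$$
The fields $\cG_t^r$ increase as $r$ decreases, and $U_t$ is $\cG_t^r$-measurable once $\rho=1$. We check the two hypotheses of Proposition \ref{prop:chain}.

Let
$$q_t=\min_{y\in\{0,1\}}\p(U_t=y|\cF_t^r),\qquad\bar q=\frac1T\sum_t\e q_t.$$
The vector $(\theta_t,\ldots,\theta_T)$ is independent of $(\eps,\theta_1,\ldots,\theta_{t-1})$. So $q_t$ is a function of the latter, and is independent of $\theta_t$.

\smallskip
\noindent{\bf Bounding $\bar q$.} Let $\pi_t$ be the prediction of the learner at $x_t$ after it has been shown the pairs $(x_j,U_j)$ from the sampled rounds $j<t$, and no others. Then $\pi_t$ is $\cF_t^r$-measurable, which gives $\e q_t\le\e|\pi_t-U_t|$. The pair $(\pi_t,U_t)$ is independent of $\theta_t$. For every outcome, the sampled pairs form a sequence realized by $h^*$. Therefore
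\begin{equation}\label{eq:qbar}
\rho T\bar q\le\rho\sum_t\e|\pi_t-U_t|=\e\sum_{t\text{ sampled}}|\pi_t-U_t|\le d.
\end{equation}

\smallskip
\noindent{\bf Proof of \eqref{eq:var}.} If $t$ is sampled then $p_t^r=U_t$, and otherwise $p_t^r=\e[U_t|\cF_t^r]$. By Jensen's inequality,
$$\sum_t\e\,p_t^r(1-p_t^r)=(1-\rho)\sum_t\e\,q_t(1-q_t)\le(1-\rho)T\bar q(1-\bar q).$$
This vanishes if $\rho=1$. If $\rho<1$, then \eqref{eq:qbar} says that $\bar q\le r\le1/2$, and \eqref{eq:var} follows.

\smallskip
\noindent{\bf Proof of \eqref{eq:info}.} Given $\theta$, the sequence $(V_1,\eps_1,\ldots,V_T,\eps_T)$ and $\eps$ determine each other. By the chain rule,
$$T\log2-u=\sum_t\Ent(V_t|\cF_t^r)+\sum_t\Ent(\eps_t|\cG_t^r).$$
Here $\Ent(V_t|\cF_t^r)=\rho\,\e\psi(q_t)$. From \eqref{eq:gibbs}, \eqref{eq:qbar} and $\rho Tr\le d$,
$$\sum_t\Ent(V_t|\cF_t^r)\le\rho T\bar q\log(1/r)+\rho Tr\le d\log(e/r).$$
These two displays and \eqref{eq:pinsker} give \eqref{eq:info}. Proposition \ref{prop:chain} now proves the lemma.
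\end{proof}

Letting $d\downarrow M(\cH)$, we see that Lemma \ref{lem:cond} holds with $d=M(\cH)$. Part $(i)$ is the case $u=0$, combined with Lemma \ref{lem:minimax}. For $(ii)$, let $E$ be the event in \eqref{eq:tail}. If $\p(E)>e^{-u}$, the lemma gives $\e[Z_T|E]\le\kappa\sqrt{M(\cH)T}+\sqrt{Tu/2}$, which contradicts the definition of $E$.\qed

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

\subsection{Random horizons}

Taking products of a class with itself lets us replace $T$ by an expected stopping time.

\begin{lemma}\label{lem:stop}
Let $1\le L(\cH)=d<\infty$. For every tree and every bounded stopping time $\tau$,
\begin{equation}\label{eq:stop}
\e\sup_{h\in\cH}\sum_{t\le\tau}\eps_th(x_t)\le c_L\sqrt{d\,\e\tau}.
\end{equation}
The same holds if the tree and $\tau$ also depend on auxiliary randomness independent of $\eps$.
\end{lemma}

\begin{proof}
Let $G$ be the left-hand side. Take $n$ disjoint copies of $\cX$ and one extra point. Let $\cH^n$ consist of the functions that belong to $\cH$ on each copy and vanish at the extra point. Running one learner on each copy shows that $L(\cH^n)\le nd$.

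Play the stopped tree on the copies one after another, with independent durations $\tau_1,\ldots,\tau_n$, and then repeat the extra point. Stop everything at time $T=\lceil n(\e\tau+\delta)\rceil$, where $\delta>0$. Each round that is cut off changes the supremum by at most $1$. By Lemma \ref{lem:minimax},
$$nG-\e(\tau_1+\cdots+\tau_n-T)_+\le\Reg_T(\cH^n)\le c_L\sqrt{ndT}.$$
Divide by $n$, let $n\to\infty$ using the law of large numbers, and let $\delta\downarrow0$. For the last assertion, condition on the auxiliary randomness and use Jensen's inequality.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:k}]
We may assume $d\ge1$. Label round $t$ by $y_t=(1+\eps_t)/2$. By \cite{FHMM23}, $M_k(\cH)$ is the supremum of $\ell=\e\tau/2$ over the trees and bounded stopping times such that, for every outcome, some $h\in\cH$ errs at most $k$ times in the rounds $t\le\tau$.

The number of errors of $h$ is $\sum_{t\le\tau}(y_t-\eps_th(x_t))$, and $\e\sum_{t\le\tau}y_t=\ell$. Thus \eqref{eq:stop} gives $\ell-k\le\kappa\sqrt{2d\ell}$. Solving this inequality, $\ell\le k+\kappa\sqrt{2kd}+2\kappa^2d$. Finally, $\sqrt2\kappa<2.68$ and $2\kappa^2<7.18$.
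\end{proof}

\subsection{The concave function}

Let $\cH$ be finite with $d=L(\cH)\ge1$. A \emph{dyadic martingale} is a process $m_0,\ldots,m_N$ in $\conv(\cH)$ with $m_j=m_{j-1}\pm\delta_j$, where $\delta_j$ is determined by the past and the sign is uniform. Define
$$\Phi_{\cH}(m)=\sup\ \e\sum_{j\le N}\|\delta_j\|_\infty^2,$$
the supremum being over all $N$ and all dyadic martingales with $m_0=m$.

\begin{lemma}\label{lem:bellman}
The function $\Phi_{\cH}$ satisfies \eqref{eq:concave}, and $Q(\cH)=\sup\Phi_{\cH}\le c_L^2d$.
\end{lemma}

\begin{proof}
Starting with a step from $(a+b)/2$ to $a$ or $b$ shows that $\Phi_{\cH}$ satisfies \eqref{eq:concave}. Iterating \eqref{eq:concave} shows that any nonnegative function satisfying it is at least $\Phi_{\cH}$. It remains to prove the upper bound.

Fix a dyadic martingale and $\eta>0$. We simulate each of its steps $m\to m\pm\delta$ as follows. Choose $x$ with $|\delta(x)|=\|\delta\|_\infty$, and replace $\delta$ by $-\delta$ if necessary so that $\delta(x)\ge0$. Let $\ell=\lfloor\|\delta\|_\infty/\eta\rfloor$. Present the point $x$ repeatedly, adding $\eps_t\eta\delta/\|\delta\|_\infty$ to the current position after each round, until the signs used in this step sum to $\pm\ell$. This takes $\ell^2$ rounds on average. Then use an auxiliary coin to jump to $m+\delta$ or $m-\delta$ in a way that preserves the mean.

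The position is a martingale in $\conv(\cH)$, and at the ends of the simulated steps it has the law of $(m_j)$. If $\tau$ is the total number of rounds, then
\begin{equation}\label{eq:duration}
\eta^2\e\tau=\e\sum_j\eta^2\bigl\lfloor\|\delta_j\|_\infty/\eta\bigr\rfloor^2.
\end{equation}
Let $w$ be the position after round $\tau\wedge n$. In round $t$ the coordinate $x_t$ of the position changes by $\eta\eps_t$. The martingale property then gives
$$\eta\,\e(\tau\wedge n)=\e\sum_{t\le\tau\wedge n}\eps_tw(x_t)\le c_L\sqrt{d\,\e(\tau\wedge n)},$$
where we used $w\in\conv(\cH)$ and Lemma \ref{lem:stop}. Letting $n\to\infty$ yields $\eta^2\e\tau\le c_L^2d$. Now let $\eta\downarrow0$ in \eqref{eq:duration}.
\end{proof}

\subsection{The proper learner}

\begin{proof}[\bf Proof of $(i)$.]
We may assume that $\cH$ has at least two members, so that $0<Q(\cH)<\infty$. For $z\in\mathbb R^{\cX}$, set
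$$\Psi(z)=\sup_{m\in\conv(\cH)}\bigl(\la z,m\ra+\Phi_{\cH}(m)\bigr).$$
By \eqref{eq:concave},
$$\Psi(z+v)+\Psi(z-v)-2\Psi(z)\le\sup_{a,b}\Bigl(\la v,a-b\ra-\frac12\|a-b\|_\infty^2\Bigr)\le\frac12\|v\|_1^2.$$
Since $\Psi$ is convex, it follows that $\Psi$ is differentiable and that $t\mapsto\Psi(z+tv)-t^2\|v\|_1^2/4$ is concave. Consequently,
\begin{equation}\label{eq:smooth}
\Psi(z+v)\le\Psi(z)+\la\nabla\Psi(z),v\ra+\frac14\|v\|_1^2.
\end{equation}
Also $\nabla\Psi(z)\in\conv(\cH)$, because $\Psi$ is a supremum of affine functions with slopes in this compact convex set.

Let $s_t=2y_t-1$ and $z_t=\eta\sum_{j\le t}s_j1_{\{x_j\}}$. In round $t$, the learner uses a distribution on $\cH$ with mean $\nabla\Psi(z_{t-1})$. We have $\Phi_{\cH}\ge0$ and $\Psi(0)=Q(\cH)$, so \eqref{eq:smooth} implies
$$\eta\sup_h\sum_ts_th(x_t)\le\Psi(z_T)\le Q(\cH)+\eta\sum_ts_t\pi_t+\frac{\eta^2T}4.$$
The choice $\eta=2\sqrt{Q(\cH)/T}$ bounds the regret by $\sqrt{Q(\cH)T}$.
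\end{proof}

\begin{proof}[\bf Proof of $(ii)$.]
Let $c^2$ be the supremum in the statement. Lemma \ref{lem:bellman} gives $c\le c_L$. Conversely, take any class $\cH$ and any tree of depth $T$, and let $\cH'$ be the restriction of $\cH$ to the points of the tree. It is finite and $L(\cH')\le L(\cH)$. By Lemma \ref{lem:minimax} and $(i)$,
$$\e Z_T\le\Reg_T(\cH')\le c\sqrt{L(\cH)T}.$$
Taking the supremum over trees gives $c_L\le c$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix $K\ge2$. The functions of our class $\cH_K$ are indexed by $J=(J_1,\ldots,J_{15})\in\{1,\ldots,K\}^{15}$. The points are the conjunctions of conditions of the form $J_i=j$, and $h_J$ takes the value $1$ on the conjunctions that $J$ satisfies.

Consider the learner that predicts $1$ only when every condition of the conjunction is already known to hold. On a realizable sequence, each of its mistakes reveals a new coordinate of $J$. Hence $L(\cH_K)\le15$. By Theorem \ref{thm:convex}, it is enough to show that
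\begin{equation}\label{eq:goal}
\sup_KQ(\cH_K)\ge15+\frac1{16}\sum_{j=1}^{16}\frac1j.
\end{equation}

\subsection{Moves}

Identify a law $\nu$ of $J$ with the point $\e_\nu h_J\in\conv(\cH_K)$. Suppose that a conjunction has probability $p\in(0,1)$ under $\nu$, and let $p<a\le1$. Let $\nu_0$ and $\nu_a$ be the laws that give it probability $0$ and $a$, and that have the same conditional laws as $\nu$ on it and on its complement. Then $\nu=(p/a)\nu_a+(1-p/a)\nu_0$.

A \emph{move} replaces $\nu$ by $\nu_a$ or $\nu_0$ with these probabilities, and its \emph{gain} is $p(a-p)$. A move with $a=1$ is called a \emph{test}, since it simply reveals whether the conjunction holds.

A bounded midpoint concave function on an interval is concave. Therefore \eqref{eq:concave} implies
$$\Phi(\lambda m+(1-\lambda)m')\ge\lambda\Phi(m)+(1-\lambda)\Phi(m')+\lambda(1-\lambda)\|m-m'\|_\infty^2,\qquad0\le\lambda\le1.$$
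The points $\nu_a$ and $\nu_0$ are at distance at least $a$, so a move lowers the expectation of $\Phi$ by at least its gain. It follows that $Q(\cH_K)$ is at least the expected total gain of any bounded sequence of moves.

We will allow $J_i$ to be any positive integer, and use sequences of moves that end almost surely. This is legitimate: replace $J_i$ by $\min(J_i,K)$, stop before the first move that involves the value $K$, and let $K\to\infty$ by monotone convergence.

\subsection{Two strategies}

Let $0<\eta<1/2$. We start with independent coordinates such that $\p(J_i=j)=\eta(1-\eta)^{j-1}$. Put $a_i=(16-i)/(17-i)$ for $i\le15$. The first strategy has three stages.

\smallskip
\noindent{\bf Stage 1.} For each $i$, go through $j=1,2,\ldots$ and move the probability of $\{J_i=j\}$ from $\eta$ to $0$ or $a_i$. Stop at the first value $j_i$ for which it moves to $a_i$.

\smallskip
\noindent{\bf Stage 2.} Let $F$ be the least $i$ with $J_i\ne j_i$, and let $F=16$ if there is none. Reveal $F$ by testing $\{J_1=j_1\},\{J_2=j_2\},\ldots$ until a test fails.

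\smallskip
\noindent{\bf Stage 3.} For each coordinate that is still unknown, test its remaining values in increasing order until it is found.

\smallskip
Each move involves one coordinate, so the coordinates stay independent. The value $j$ of coordinate $i$ is examined with probability $(1-\eta)^{j-1}$. When it is, its probability goes from $\eta$ to $0$ or $1$ in one or two moves. Since the gain of a move is the variance of the new probability, these moves have expected total gain $\eta(1-\eta)$. Summing over $j$ and $i$, the strategy has expected gain $15(1-\eta)$.

At the end of Stage 1 we have $\p(F>i)=a_1\cdots a_i=(16-i)/16$. Thus $F$ is uniform on $\{1,\ldots,16\}$, and Stage 2 contributes
$$\sum_{i=1}^{15}\frac{17-i}{16}\,a_i(1-a_i)=\frac1{16}\sum_{i=1}^{15}a_i=1-\frac1{16}\sum_{j=1}^{16}\frac1j.$$

The second strategy differs only in Stage 2. Each event $\{F>i\}=\{J_1=j_1,\ldots,J_i=j_i\}$ is a conjunction, so we may find $F$ by binary search. This takes four tests, each with $p=1/2$, and gains $1$. In both strategies the law at the end of Stage 2 is the conditional law given $F$, so the expected gain of Stage 3 is unchanged. The second strategy therefore has expected gain
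$$15(1-\eta)+\frac1{16}\sum_{j=1}^{16}\frac1j.$$
Letting $\eta\downarrow0$ proves \eqref{eq:goal}. As $\sum_{j\le16}1/j>3.38$, we get $c_L^2>1.01408>1.007^2$.\qed

\section{Proof of Theorem \ref{thm:vc}}\label{sec:vc}

\subsection{The upper bound}

Regard $\cH$ as a class on the index set $\{1,\ldots,T\}$. Its VC dimension is at most $d$, and we may assume $d\ge1$. We use two classical facts about a subset $S$ of the indices.

First, by the Sauer--Shelah lemma, the number of restrictions of $\cH$ to $S$ is at most
$$\sum_{j\le d}\binom{|S|}j\le r^{-d}(1+r)^{|S|},\qquad0<r\le1.$$
Second, by the one-inclusion theorem \cite{HLW94}, there is a rule for $S$ that predicts $h(t)$ from the restriction of $h$ to $S\setminus\{t\}$, and that errs for at most $d$ indices $t\in S$ whenever $h\in\cH$.

Take $E$, $u$, $U_t$, $\theta$ and $\rho$ as in the proof of Lemma \ref{lem:cond}, and let $S=\{t:\theta_t\le\rho\}$. This time we use the same $\sigma$-field for every $t$, namely
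$$\cG^r=\sigma\bigl(\theta,(U_j)_{j\in S}\bigr).$$

Let $\pi_t$ be the prediction of $U_t$ by the rule for $S\cup\{t\}$. It is $\cG^r$-measurable, and $(\pi_t,U_t)$ is independent of $\theta_t$. Hence
$$\rho\sum_t\e\min(p_t^r,1-p_t^r)\le\rho\sum_t\p(\pi_t\ne U_t)=\e\sum_{t\in S}1_{\{\pi_t\ne U_t\}}\le d.$$
If $\rho<1$, this gives \eqref{eq:var} by Jensen's inequality. If $\rho=1$, the left-hand side of \eqref{eq:var} is zero.

Next, by subadditivity of entropy and the first fact,
\begin{align*}
\sum_t\bigl(\log2-\Ent(\eps_t|\cG^r)\bigr)&\le T\log2-\Ent(\eps|\cG^r)=u+\Ent\bigl((U_j)_{j\in S}\big|\theta\bigr)\\
&\le u+d\log(1/r)+r\rho T\le u+d\log(e/r).
\end{align*}
With \eqref{eq:pinsker}, this gives \eqref{eq:info}. So the conclusion of Lemma \ref{lem:cond} holds, and part $(i)$ follows as at the end of Section \ref{sec:upper}.

\subsection{The lower bound}

The class of functions $h_w(x)=1_{\{\la w,x\ra>0\}}$, indexed by unit vectors $w\in\mathbb R^d$, has VC dimension $d$. Let the points $x_t$ be independent standard Gaussian vectors. As $T\to\infty$, the finite-dimensional laws of $T^{-1/2}\sum_t\eps_th_w(x_t)$ converge, with bounded second moments, to those of a centered Gaussian process $G$ with covariance
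$$\frac14+\frac{\arcsin\la w,w'\ra}{2\pi}=\frac14+\sum_{p\ge1}\gamma_p^2\la w,w'\ra^p.$$
Consequently, the expected maximum of $G$ over any finite set is at most $c_V\sqrt d$.

Removing independent centered summands from a process does not increase its expected maximum. Hence the continuous process $G_n$ with covariance $\sum_{1\le p\le n}\gamma_p^2\la w,w'\ra^p$ satisfies $\e\max_wG_n(w)\le c_V\sqrt d$.

Let $n\ge3$ and $\xi_n(q)=\sum_{2\le p\le n}\gamma_p^2q^p$. By rotational invariance and the law of large numbers, the linear part of $G_n$ acts as an external field of strength $\gamma_1$ when $d\to\infty$. The ground state formula for spherical mixed $p$-spin models \cite{CS17,JT17} states that
\begin{equation}\label{eq:gs}
\lim_{d\to\infty}\frac{\e\max_wG_n(w)}{\sqrt d}=\inf_\varphi\frac12\Bigl(\gamma_1^2\varphi(0)+\int_0^1\Bigl(\xi_n''(q)\varphi(q)+\frac1{\varphi(q)}\Bigr)dq\Bigr),
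\end{equation}
where $\varphi$ ranges over the positive, nonincreasing, concave functions on $[0,1]$.

Let $q_0=1/\sqrt2$ and $0<\delta<1$. Uniformly on $[0,q_0]$,
$$\gamma_1^2+\xi_n'(q)\longrightarrow\frac1{2\pi\sqrt{1-q^2}}\ge\frac q\pi,$$
and the limit is bounded away from zero. So for large $n$, the measure made of an atom $\gamma_1^2$ at $0$ and the density $\xi_n''$ gives mass at least $(1-\delta)q/\pi$ to $[0,q]$, for every $q\le q_0$. As $\varphi$ is positive and nonincreasing,
$$\gamma_1^2\varphi(0)+\int_0^{q_0}\xi_n''\varphi\,dq\ge\frac{1-\delta}\pi\int_0^{q_0}\varphi\,dq.$$
Applying the arithmetic--geometric mean inequality pointwise in \eqref{eq:gs}, we obtain
$$c_V\ge q_0\sqrt{\frac{1-\delta}\pi}+\int_{q_0}^1\sqrt{\xi_n''(q)}\,dq.$$
As $n\to\infty$, $\xi_n''(q)$ increases to $q(1-q^2)^{-3/2}/(2\pi)$. Letting $n\to\infty$ and then $\delta\downarrow0$ gives the first inequality in $(ii)$. Finally,
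$$\int_{q_0}^1\frac{\sqrt q\,dq}{(1-q^2)^{3/4}}=\frac12\int_0^{1/2}v^{-3/4}(1-v)^{-1/4}dv\ge\frac12\int_0^{1/2}v^{-3/4}\Bigl(1+\frac v4\Bigr)dv=\frac{41}{40}\,2^{3/4}>1.72,$$
and $2.72/\sqrt{2\pi}>1.08$.\qed

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Determine $c_L$. We expect that neither of our bounds is sharp. The upper bound applies the realizable learner only to random subsequences taken in their original order, while the Littlestone dimension controls all subsequences in all orders.

\item Determine $c_V$. Are halfspaces, under a suitable distribution, asymptotically extremal?

\item Is there a simple explicit function that satisfies \eqref{eq:concave} and is bounded by a small multiple of $L(\cH)$? The function $\Phi_{\cH}$ is defined by a control problem.

\item Find the constant for arbitrary label spaces, where the order $\sqrt{dT}$ was established in \cite{AB26}.
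\end{enumerate}

\end{document}
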